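\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\begin{document}
\small

\title{\bf On the hyperplane sections of maximal perimeter or mean width of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
We study the question of Makai, Martini and \'Odor whether a convex body $K$ in $\R^n$ must be origin symmetric if
$$W_j(K\cap\xi^{\perp})=\max_{t}W_j\big(K\cap(\xi^{\perp}+t\xi)\big)$$
for every direction $\xi$, where $W_j$ is a quermassintegral. For the volume of sections this is a theorem. We show that the answer is negative for the perimeter in $\R^3$ and, more generally, for the mean width in every dimension $n\gr 3$. The counterexamples are smooth perturbations of very long ellipsoids of revolution. In the opposite direction, we show that for every quermassintegral the answer is affirmative near the Euclidean ball and near a generic smooth symmetric body.
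\end{abstract}

\section{Introduction}

This article concerns the question whether the symmetry of a convex body can be recognized from the position of its sections of largest perimeter. The question was posed by Makai, Martini and \'Odor \cite[Problem~3.10]{MMO} in the following form. Let $n\gr 3$ and $1\ls j\ls n-2$, and let $K$ be a convex body in $\R^n$ with $0\in{\rm int}(K)$ such that
\begin{equation}\label{eq:max}
W_j(K\cap\xi^{\perp})=\max_{t}W_j\big(K\cap(\xi^{\perp}+t\xi)\big)\qquad\hbox{for all }\xi\in S^{n-1}.
\end{equation}
Does it follow that $K=-K$? The quermassintegrals are computed in dimension $n-1$, so that $W_1$ is a multiple of the surface area of the section and $W_{n-2}$ is a multiple of its mean width. In $\R^3$ the only case is that of the perimeter. Every origin symmetric body satisfies \eqref{eq:max}, by the Brunn--Minkowski inequality for quermassintegrals. The converse statement is known as the conjecture of Makai, Martini and \'Odor (see \cite{Stephen}).

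\smallskip

{\it Maximal sections and symmetry.} Hammer \cite{Hammer} proved that a convex body is origin symmetric if every chord through the origin is a longest chord in its direction. The analogue for the volume of hyperplane sections, which is the case $j=0$ of the question, was proved in \cite{MMO}, and Stephen and Yaskin \cite{SY} gave a stability version. It is the position of the maximal sections that matters here: Gardner, Ryabogin, Yaskin and Zvavitch \cite{GRYZ} showed that their volumes do not detect symmetry.

For $j=0$ the condition \eqref{eq:max} is linear in a power of the radial function. This is no longer so for $j\gr1$, and we know of two partial results, both affirmative. Makai and Martini \cite{MM} proved that if a smooth one-parameter family of bodies starts at the Euclidean ball and satisfies \eqref{eq:max}, then it is symmetric to first order. They also derived the linearized equation at an arbitrary symmetric body in $\R^3$, and left open whether all its solutions are even \cite[Section~5]{MM}. Stephen \cite{Stephen} confirmed the conjecture for polytopes in the case of surface area.

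\smallskip

{\it Main results.} Our main result shows that the conjecture is false in every dimension. We write $w$ for the mean width of a section, computed in its own hyperplane, and $C^\infty_+$ for the class of convex bodies with smooth boundary of positive curvature and with the origin in their interior.

\begin{theorem}\label{th:main}
For every $n\gr3$ there exists a $C^\infty_+$ body $K$ in $\R^n$, with no center of symmetry, such that
$$w\big(K\cap(\xi^\perp+t\xi)\big)<w(K\cap\xi^\perp)$$
for all $\xi\in S^{n-1}$ and all $t\neq0$ for which the section is non-empty. Given $\varepsilon>0$, one can choose $K$ so that $\cE\subseteq K\subseteq(1+\varepsilon)\cE$ for an origin symmetric ellipsoid of revolution $\cE$.
\end{theorem}

In particular, there is a convex body in $\R^3$ with no center of symmetry such that, in every family of parallel planes, the plane through the origin cuts the section of largest perimeter. This settles the problem in $\R^3$, and for $j=n-2$ in all dimensions. We do not decide the cases $1\ls j\ls n-3$. Our second result holds for all $j$, and shows that counterexamples cannot be found near a typical symmetric body.

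\begin{theorem}\label{th:generic}
Let $n\gr 3$ and $1\ls j\ls n-2$. There exist an integer $r=r(n)$ and a set $\mathcal G$, open and dense among origin symmetric $C^\infty_+$ bodies and containing the Euclidean unit ball, such that the following holds for every $K_0\in\mathcal G$. If $K$ satisfies \eqref{eq:max} and its radial function is close enough to that of $K_0$ in $C^r(S^{n-1})$, then $K=-K$.
\end{theorem}

The starting point for Theorem~\ref{th:main} is an idea of Brazitikos and Liakopoulos \cite{BL}. They disproved the slicing inequality for quermassintegrals by testing it on ellipsoids of revolution whose eccentricity tends to infinity. The semi-axes of the sections are controlled by interlacing, their quermassintegrals are explicit integrals, and in the limit these behave very differently from volume. An ellipsoid cannot be a counterexample to our problem, so we apply this idea to the linearization of \eqref{eq:max}, and we use long ellipsoids instead of flat ones.

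In Section~3 we write \eqref{eq:max} as an equation whose linearization is a Fredholm operator. We prove Theorem~\ref{th:generic}, and we show that non-symmetric solutions bifurcate from any path of symmetric bodies of revolution along which a certain part of this operator changes orientation. In Section~4 we compute that part for a long ellipsoid with a small bump. It is an integral operator of Volterra type, as in the work of Cormack \cite{Cormack} and Quinto \cite{Quinto83} on rotation invariant Radon transforms. In Section~5 we show that in the limit, which is an infinite cylinder, the operator annihilates a deformation that decays along the axis. In Section~6 we show that the orientation is decided by the way this deformation interacts with the small curvature of the meridian, and that the bump can reverse it. In particular, the linearized equation of \cite{MM} may have odd solutions. The fact that Radon transforms with general positive weights need not be injective is due to Boman \cite{Boman}; here the weight is dictated by the body.

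\section{Notation and background information}

Throughout, $d=n-2$ and $a=d/2$. The radial function of $K$ is denoted by $\rho_K$. We write $H^q$ for the real Sobolev space of order $q$ on $S^{n-1}$, $\|\cdot\|_q$ for its norm, and $H^q_e$, $H^q_o$ for its even and odd parts. If $u,\xi$ are orthogonal unit vectors then $\partial_\xi f(u)=\sum_i\xi_i\nabla_if(u)$, where $\nabla_if$ are the Cartesian components of the spherical gradient. For functions on the half-line, $*$ is convolution and $\widehat{\ }$ is the Laplace transform. We refer to \cite{Schneider} for the Brunn--Minkowski theory.

\smallskip

{\it Radon transforms.} For a weight $v(u,\xi)$, defined for orthogonal unit vectors, we set
$$R_vf(\xi)=\int_{S^{n-1}\cap\xi^\perp}v(u,\xi)f(u)\,du,\qquad R=R_1.$$
On spherical harmonics of degree $m$, the operators $f\mapsto Rf$ and $f\mapsto R(\partial_\xi f)$ act as fixed multiples of $P_m(0)$ and $P_m'(0)$, where $P_m$ is the Legendre polynomial of dimension $n$ (see \cite{Groemer,MMO}). In absolute value, these numbers are of exact order $m^{-a}$ for even $m$ and $m^{1-a}$ for odd $m$, respectively. Hence $R:H^q\to H^{q+a}$ is bounded, and
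\begin{equation}\label{eq:ball}
f\mapsto R(\partial_\xi f)\quad\hbox{is an isomorphism of $H^q_o$ onto $H^{q+a-1}_o$.}
\end{equation}
Extending $v$ to a periodic function on $\R^{2n}$ and expanding it in a Fourier series, we get
\begin{equation}\label{eq:bilinear}
\|R_vf\|_{q+a}\ls C\|v\|_{C^r}\|f\|_q
\end{equation}
for some $r=r(n,q)$. We also use the following classical fact (see \cite[Chapter~VI]{GS} and \cite{Quinto80}). If $v$ is smooth and even in each variable then, on even functions, $RR_v$ is a pseudodifferential operator of order $-d$ with principal symbol
\begin{equation}\label{eq:symbol}
c_n\,v(u,\eta/|\eta|)\,|\eta|^{-d},\qquad c_n>0.
\end{equation}

{\it Parity.} Let $L_\lambda:X\to Z$, $0\ls\lambda\ls1$, be a continuous path of Fredholm operators of index $0$ between real Hilbert spaces, with $L_0$ and $L_1$ invertible. There is a continuous path of isomorphisms $P_\lambda:Z\to X$ such that $P_\lambda L_\lambda-I$ is compact. The parity of the path is the product of the Leray--Schauder degrees of $P_0L_0$ and $P_1L_1$. It does not depend on $P_\lambda$, it is invariant under homotopies with invertible ends, it is multiplicative under direct sums and concatenation, and it equals $1$ for a path of isomorphisms \cite{FP91}. We shall use the next theorem of Fitzpatrick and Pejsachowicz \cite{FP90}.

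\begin{theorem}\label{th:FP}
Let $\mathcal F$ be a $C^1$ map from a neighborhood of $[0,1]\times\{0\}$ in $[0,1]\times X$ to $Z$, with $\mathcal F(\lambda,0)=0$. If $D_f\mathcal F(\lambda,0)$ is a path as above and has parity $-1$, then there exists $\lambda_0$ such that every neighborhood of $(\lambda_0,0)$ contains a solution of $\mathcal F(\lambda,f)=0$ with $f\neq0$.
\end{theorem}

We compute parities by the standard device of a Grushin problem (see \cite{SZ}).

\begin{lemma}\label{lem:grushin}
Let $L_\lambda$ be a continuous path of Fredholm operators of index $0$. Assume that
$\mathcal A_\lambda=\left(\begin{smallmatrix}L_\lambda&S\\ J&0\end{smallmatrix}\right):X\oplus\R^2\to Z\oplus\R^2$
is invertible for all $\lambda$, and let $\Delta_\lambda$ be the lower right block of its inverse. If $\det\Delta_0\det\Delta_1<0$, then $L_0$ and $L_1$ are invertible and the path has parity $-1$.
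\end{lemma}

\begin{proof}
We have $\mathcal A_\lambda^{-1}\left(\begin{smallmatrix}L_\lambda&0\\ J&I\end{smallmatrix}\right)=\left(\begin{smallmatrix}I&*\\ 0&\Delta_\lambda\end{smallmatrix}\right)$. So the path $\left(\begin{smallmatrix}L_\lambda&0\\ J&I\end{smallmatrix}\right)$ has invertible ends and parity $-1$. Deforming $J$ to $0$, we see that the same holds for $L_\lambda\oplus I$.
\end{proof}

\section{The equation and its linearization}

Let $K$ have a $C^2$ radial function $\rho$. The radial function of $K\cap(\xi^\perp+t\xi)$ with respect to the point $t\xi$ has derivative $\partial_\xi\rho/\rho$ at $t=0$. By the first variation formula for quermassintegrals, the derivative of $W_j(K\cap(\xi^\perp+t\xi))$ at $t=0$ is a fixed positive multiple of
$$\cQ(\rho)(\xi)=\int_{S^{n-1}\cap\xi^\perp}\varkappa_j\,\rho^{n-3}\,\partial_\xi\rho\,du.$$
Here $\varkappa_j(u,\xi)$ is the $j$-th elementary symmetric function of the principal curvatures of the boundary of $K\cap\xi^\perp$ at $\rho(u)u$. Thus \eqref{eq:max} implies $\cQ(\rho)=0$. The function $\cQ(\rho)$ is odd, it vanishes if $\rho$ is even, and $\cQ$ commutes with $O(n)$. We first check that the second derivatives in $\varkappa_j$ cause no loss of regularity.

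\begin{lemma}\label{lem:smooth}
If $N$ is a large enough integer, depending on $n$, and $q=N+1-a$, then $\cQ$ is a $C^\infty$ map from the set of positive functions in $H^q$ to $H^N_o$.
\end{lemma}

\begin{proof}
Let $\rho$ be smooth and let $Z_1,\dots,Z_i$, $1\ls i\ls N$, be infinitesimal rotations. By equivariance, $Z_1\cdots Z_i\cQ(\rho)$ is a sum of terms $D^l\cQ(\rho)[Z^{I_1}\rho,\dots,Z^{I_l}\rho]$, where $I_1,\dots,I_l$ is a partition of $\{1,\dots,i\}$ and $Z^I$ is the product of the fields with indices in $I$. If $I_1$ is the largest block, then the others have at most $N/2$ elements. The factor $\varkappa_j\rho^{n-3}$ involves only derivatives of order at most two along $S^{n-1}\cap\xi^\perp$. Integrating by parts on this subsphere, we write each term as
$$R_v(\partial_\xi Z^{I_1}\rho)+R_{v'}(Z^{I_1}\rho),$$
where $v,v'$ are smooth functions of $u$, $\xi$ and the derivatives of $\rho$ at $u$ of order at most $N/2+4$. Take $r=r(n,-a)$ from \eqref{eq:bilinear}. For large $N$ the weights depend smoothly, in $C^r$, on $\rho\in H^q$, by the Sobolev embedding. The maps $\rho\mapsto Z^{I_1}\rho$ and $\rho\mapsto\nabla Z^{I_1}\rho$ are bounded from $H^q$ to $H^{-a}$. Hence each term extends to a smooth map with values in $L^2$. The same is true of $\cQ(\rho)$ itself, and the lemma follows by density.
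\end{proof}

We fix such $N$ and $q$, with $H^q\subseteq C^3$. For an origin symmetric $C^\infty_+$ body $K$, let $\cL_K:H^q_o\to H^N_o$ be the restriction of $D\cQ(\rho_K)$ to odd functions. For $0\ls\delta\ls1$ define $K^\delta$ by $1/\rho_{K^\delta}=(1-\delta)/\rho_K+\delta$. These are origin symmetric $C^\infty_+$ bodies joining $K$ to the unit ball.

\begin{lemma}\label{lem:fredholm}
The operator $\cL_K$ is Fredholm of index $0$ and satisfies
\begin{equation}\label{eq:apriori}
\|f\|_q\ls C\big(\|\cL_Kf\|_N+\|f\|_{q-1}\big).
\end{equation}
If $\cL_Kf$ is smooth then $f$ is smooth. Moreover, $\cL_{K^\delta}$ is invertible for $\delta=1$ and for all but finitely many $\delta\in[0,1]$.
\end{lemma}

\begin{proof}
Integration by parts gives $\cL_Kf=R_v(\partial_\xi f)+R_{v'}f$, where $v'$ is smooth and $v=\varkappa_j\rho_K^{n-3}$ is positive and even in each variable. For $1\ls l\ls n$ we have
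$$R(\xi_l\cL_Kf)-R(\xi_lR_{v'}f)=\sum_{i=1}^nRR_{v\xi_i\xi_l}(\nabla_if).$$
The functions $\nabla_if$ are even. By \eqref{eq:symbol}, the right-hand side is a pseudodifferential operator applied to $f$, whose principal symbol is a non-zero constant times $v\,\eta_l|\eta|^{-d}$. These $n$ symbols have no common zero. A left parametrix and \eqref{eq:bilinear} give \eqref{eq:apriori} and the regularity statement.

By \eqref{eq:apriori} the operators $\cL_{K^\delta}$ are semi-Fredholm, so their index does not depend on $\delta$. For $\delta=1$ we have the isomorphism \eqref{eq:ball}, so the index is $0$. The dependence on $\delta$ is real analytic, and the last assertion follows from the analytic Fredholm theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:generic}$]
Let $\mathcal G$ consist of the bodies $K_0$ for which $\cL_{K_0}$ is invertible. It is open, and by Lemma~\ref{lem:fredholm} it is dense and contains the ball. If $K_0\in\mathcal G$, the implicit function theorem shows that for each even $\rho$ near $\rho_{K_0}$ in $H^q$ the equation $\cQ(\rho+f)=0$ has only one small odd solution $f$. This solution is $f=0$. Any integer $r\gr q$ will therefore do.
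\end{proof}

From now on $j=n-2$. Let $\mathcal H_m$ be the space of spherical harmonics of degree $m$ on $S^{n-2}$. Fix a non-zero $Y_m\in\mathcal H_m$, and let $X_m\subseteq H^q_o$ and $Z_m\subseteq H^N_o$ consist of the functions of the form $\phi(u_n)Y_m(u'/|u'|)$, where $u=(u',u_n)$. If $K$ is a body of revolution about the last axis, then $\cL_K$ commutes with $O(n-1)$. By Schur's lemma it maps $X_m$ to $Z_m$, and it acts on the isotypic component $X_m\otimes\mathcal H_m$ through the first factor. The deformation $K^\delta$ shows that its restriction to any closed sum of such subspaces has index $0$.

\begin{proposition}\label{prop:bif}
Let $K_\lambda$, $0\ls\lambda\ls1$, be a smooth path of origin symmetric $C^\infty_+$ bodies of revolution about the last axis. Assume that the path $\cL_{K_\lambda}:X_4\to Z_4$ has invertible ends and parity $-1$. Then, arbitrarily close to the set $\{K_\lambda\}$, there are $C^\infty_+$ bodies $K\neq-K$ with $\cQ(\rho_K)=0$.
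\end{proposition}

\begin{proof}
We prolong the path at its ends by short arcs of $K_0^\delta$ and $K_1^\delta$, and we reparametrize it smoothly. By Lemma~\ref{lem:fredholm} we can do this so that the whole operator is invertible at the new ends, while its restriction to $X_4$ is invertible along the added arcs. Let $\sigma_m$ be the parity of the new path on $X_m$. Then $\sigma_4=-1$.

A function in the closed sum of the components with $m\gr m_0$ is orthogonal to all polynomials of degree less than $m_0$, so $\|f\|_{q-1}\ls Cm_0^{-1}\|f\|_q$. Since \eqref{eq:apriori} is uniform along the path, the operators are invertible on this sum when $m_0$ is large. Hence there is a largest $m$ with $\sigma_m=-1$, and $m\gr4$.

For a closed subgroup $\Gamma$ of $O(n-1)$, the parity on $\Gamma$-invariant odd functions is $\prod_{i\ls m}\sigma_i^{\dim\mathcal H_i^\Gamma}$. Let $\Gamma_1=O(2)$ act on the first two coordinates, and let $\Gamma_2$ be the subgroup that fixes ${\rm Re}(u_1+\sqrt{-1}\,u_2)^m$, which is dihedral of order $2m$. The two groups have the same invariants in $\mathcal H_i$ for $i<m$, and $\dim\mathcal H_m^{\Gamma_2}=\dim\mathcal H_m^{\Gamma_1}+1$. So the parity is $-1$ for one of them. Theorem~\ref{th:FP}, applied to $\cQ(\rho_{K_\lambda}+f)$ on the corresponding invariant subspace, gives solutions $\rho=\rho_{K_\lambda}+f$ of $\cQ(\rho)=0$, with $f\ne0$ odd, that tend in $H^q$ to some $\rho_0=\rho_{K_{\lambda_0}}$. Those close to $\rho_0$ define convex bodies of positive curvature.

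It remains to show that they are smooth. Let $\pi$ be the projection onto the harmonics of degree at most $m_0$, with $m_0$ large, and let $\rho_e$ denote the even part of $\rho$. By \eqref{eq:apriori}, the differential of $\rho\mapsto(\cQ(\rho),\pi\rho,\rho_e)$ at $\rho_0$ is injective with closed range. So this map has a smooth left inverse $\Psi$ near $\rho_0$. For our solutions, and for rotations $O$ near the identity, we get $\rho\circ O=\Psi(0,(\pi\rho)\circ O,\rho_{K_\lambda}\circ O)$. The right-hand side depends smoothly on $O$, and hence $\rho\in C^\infty$.
\end{proof}

\section{Sections of long ellipsoids of revolution}

Fix a smooth even function $\psi$ on $\R$ with $\psi''<1$ and with compact support in $\{0<z^2<t_0\}$ for some $t_0\gr1$. It will be specified in Section~6. From now on, constants may depend on $n$ and $\psi$, but not on the parameters $\lambda\in[0,1]$ and $b>0$, and $b$ is small. We denote by $(x,y,z)\in\R\times\R^d\times\R$ the point with Cartesian coordinates $(x,y,\sqrt{1+b}\,z)$, and we define
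$$K_{b,\lambda}=\{x^2+|y|^2\ls\Phi(z^2)\},\qquad \Phi(t)=1-bt+2b\lambda\psi(\sqrt t).$$
Since $\lambda\psi''<1$, this is an origin symmetric $C^\infty_+$ body of revolution, and $\Phi'\ls0$. The body $\cE_b=K_{b,0}$ is an ellipsoid with semi-axes $1,\dots,1,\sqrt{1+1/b}$, and
\begin{equation}\label{eq:close}
(1-Cb)\cE_b\subseteq K_{b,\lambda}\subseteq(1+Cb)\cE_b.
\end{equation}
For $0<\tau<1/b$ and small $c$ we consider the hyperplane
$$\Pi_{\tau,c}=\{x=pz+c\},\qquad p=\sqrt{\Phi(\tau)/\tau}.$$
As $\tau$ increases, $p$ decreases from $\infty$ to $0$. The metric of $\Pi_{\tau,c}$ is $|dy|^2+\Lambda\,dz^2$, where $\Lambda=1+b+p^2$, and the section of $K_{b,\lambda}$ is the body of revolution
$$|y|^2\ls E(z,c):=\Phi(z^2)-(pz+c)^2.$$
For $c=0$ it occupies the range $z^2\ls\tau$. By interlacing (see \cite[Section~4]{BL}), a central hyperplane section of $\cE_b$ has $d$ semi-axes equal to $1$. Our parameter is chosen so that the last one is $\sqrt{1+\tau}$.

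We take for $Y_4$ the zonal harmonic about the $x$-axis. In terms of $\theta=x^2/(x^2+|y|^2)$ it is
$$Y(\theta)=\theta^2-c_1\theta(1-\theta)+c_2(1-\theta)^2,\qquad c_2=\frac{3}{d(d+2)},\quad c_1=\frac6d=2nc_2.$$
This is an orthogonal polynomial of degree $2$ for the weight $\theta^{-1/2}(1-\theta)^{a-1}$ on $[0,1]$. A smooth variation $f\in X_4$ of the radial function agrees to first order with a deformation $x^2+|y|^2\ls\Phi(z^2)+\epsilon U(z)Y(\theta)$; on the boundary, $f$ and $UY$ differ by a smooth positive factor depending only on $z^2$. The function $U$ is odd, smooth on $\{z^2\ls1/b\}$, and vanishes at the endpoints. We associate with $f$ the functions $F$ and $A$ given by
$$F(z^2)=U'(z),\qquad A(t)=2U(\sqrt t)=\int_0^t\frac{F(r)}{\sqrt r}\,dr.$$
The function $F$ is smooth, and each of $U,F,A$ determines the others.

The first variation of mean width is a multiple of the integral of the Gauss curvature times the normal displacement. Write $D=\Lambda E+E'^2/4$, where primes denote derivatives in $z$. The meridian curvature of our section is $\sqrt\Lambda\,(E'^2-2EE'')/(4D^{3/2})$, and its other $d-1$ principal curvatures equal $\sqrt{\Lambda/D}$. Hence the variation of its mean width is a fixed positive multiple of $\Lambda^{(d+1)/2}\tau^{-1}I(\tau,c)$, where
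$$I(\tau,c)=\int_{\{E>0\}}U\,\Xi\,E^{a-1}dz,\qquad
\Xi(z,c)=\tau\,Y\Big(\frac{(pz+c)^2}{\Phi(z^2)}\Big)\frac{E'^2-2EE''}{4D^{a+1}}.$$
We define
$$\cV F(\tau)=-\frac1{p\tau}\,\partial_cI(\tau,0).$$
Then the value of $\cL_{K_{b,\lambda}}f$ at the normal of $\Pi_{\tau,0}$ is $\cV F(\tau)$ times a smooth non-vanishing function of $\tau$. Both this function and the normal are independent of $\lambda$ for $\tau\gr t_0$. An element of $Z_4$ is determined by its values at these normals.

To compute $\cV$ we substitute $z-pc/(p^2-\Phi'(z^2))$ for $z$. This turns $E(z,c)$ into $E(z,0)+O(c^2)$, and since the zeros of $E(z,0)$ are simple we obtain
$$\partial_cI(\tau,0)=\int_{-\sqrt\tau}^{\sqrt\tau}\Big[U\partial_c\Xi-\partial_z\Big(\frac{pU\Xi}{p^2-\Phi'(z^2)}\Big)\Big]E^{a-1}dz.$$
Now $\Xi(-z,-c)=\Xi(z,c)$, and $E(z,0)$ is a smooth positive multiple of $\tau-z^2$. With $t=z^2$ we get
\begin{equation}\label{eq:volterra}
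\cV F(\tau)=\int_0^\tau(\tau-t)^{a-1}\big[M_1(t,\tau)A'(t)+M_0(t,\tau)A(t)\big]\,dt.
\end{equation}
For $\tau>0$ the kernels are smooth in $(t,\tau,b,\lambda)$, including the value $b=0$, and $M_1(\tau,\tau)>0$.

Let $\cV_0$ be the operator of the ellipsoid, that is, the case $\lambda=0$. Here the substitution is the translation by $-p\tau c$. To first order it changes $x$ into $pz+b\tau c$, and it gives
$$|y|^2=E=\frac{\tau-t}\tau,\qquad D=\frac{1+\tau-t}\tau,\qquad E'^2-2EE''=\frac4\tau.$$
Since $\partial_x\theta=2x(1-\theta)/\Phi$, we find
\begin{equation}\label{eq:V0}
\cV_0F(\tau)=\tau^2\int_0^\tau k(\tau-t)\Big[A'(t)Y(\theta)-\frac{bA(t)}{1-bt}(1-\theta)Y'(\theta)\Big]dt,
\end{equation}
where, with $\beta=1-b\tau$,
$$k(r)=\frac{r^{a-1}}{(1+r)^{a+1}},\qquad\theta=\frac{\beta t}{\tau(1-bt)},\qquad1-\theta=\frac{\tau-t}{\tau(1-bt)}.$$
This is a sum of convolutions. Put $k_i(r)=r^ik(r)$ and
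$$g=\frac{A'}{(1-bt)^2},\qquad B=\frac{bA}{(1-bt)^3},\qquad v_1=c_1g+(2+c_1)B,\qquad v_2=c_2g+(c_1+2c_2)B.$$
Expanding $Y$ and $(1-\theta)Y'$ we obtain
\begin{equation}\label{eq:conv}
\cV_0F=\beta^2\,k*(t^2g)-\beta\,k_1*(tv_1)+k_2*v_2.
\end{equation}
An integration by parts also gives
\begin{equation}\label{eq:v2}
\int_0^\tau v_2=\frac{c_2A(\tau)}{(1-b\tau)^2}+c_1\int_0^\tau B.
\end{equation}
We write $JF=(F(0),F'(0))$, and we call a smooth function $F$ with $\cV F=0$ a {\it solution}. No condition is imposed at $t=1/b$.

\begin{lemma}\label{lem:local}
Let $b\gr0$ and $0<t_*<1/b$. For every $\alpha\in\R^2$ there is exactly one solution $F\in C^\infty[0,t_*]$ with $JF=\alpha$. For fixed $t_*$ it depends continuously, in $C^1[0,t_*]$, on $(\alpha,b,\lambda)$.
\end{lemma}

\begin{proof}
For small $\tau$ we have $\cV=\cV_0$. By \eqref{eq:conv}, the kernels $M_0$ and $M_1$ are smooth at the origin and vanish there to second order, and $M_1(\tau,\tau)=\tau^2$ for small $\tau$. So $\tau^{-a-3/2}\cV F$ is smooth whenever $F$ is smooth.

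Its first two Taylor coefficients vanish. To see this, use $\theta$ as the variable in \eqref{eq:V0}, so that $t=\tau\theta/(1-b\tau(1-\theta))$, and integrate the term with $Y'$ by parts. Both coefficients become integrals of $\theta^{-1/2}(1-\theta)^{a-1}Y(\theta)$ times an affine function of $\theta$. Next, for $F=t^i$ with $i\gr2$ the expansion starts with
$$\tau^i\int_0^1\theta^{i-1/2}(1-\theta)^{a-1}Y(\theta)\,d\theta.$$
This integral is positive, because $\theta^i$ minus its linear interpolant at the zeros of $Y$ has the sign of $Y$. Consequently, there is a unique formal power series solution with given $\alpha$, and it is the Taylor series of any smooth solution with $JF=\alpha$.

Let $\mathcal Dh=\partial^d(\tau^{a-1}*h)$. This operator is injective on functions that are $O(\tau^a)$ at $0$. Recall that $2a=d$. Convolving \eqref{eq:volterra} with $\tau^{a-1}$ replaces $(\tau-t)^{a-1}M_l(t,\tau)$ by
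$$(\tau-t)^{d-1}\int_0^1M_l\big(t,t+\vartheta(\tau-t)\big)\big(\vartheta(1-\vartheta)\big)^{a-1}d\vartheta.$$
Differentiating $d$ times, and writing $G=A'$ and $A(t)=\int_0^tG$, we get
$$\mathcal D\cV F(\tau)=C_nM_1(\tau,\tau)\Big(G(\tau)-\int_0^\tau P(t,\tau)G(t)\,dt\Big),\qquad C_n>0.$$
Here $\tau^2P$ is smooth in $(t,\tau,b,\lambda)$ and vanishes at $t=\tau=0$, so $|P|\ls C/\tau$ for $\tau\ls t_*$. If $i\gr 2C$, the integral operator is a contraction for the norm $\sup|G(\tau)|/\tau^i$.

Write $F$ as the formal solution truncated at degree $i$, plus a remainder $\sqrt t\,G_i(t)$. The equation for $G_i$ has a right-hand side equal to $\tau^{i+1/2}$ times a smooth function. Hence it has a unique solution with $G_i=O(\tau^i)$, depending continuously on the parameters. Differentiating the equation, we see inductively that $G_i^{(l)}=O(\tau^{i-l})$, again with continuous dependence. By uniqueness $F$ does not depend on $i$, and so it is smooth.
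\end{proof}

The next lemma describes the effect of the bump on long sections. Let $\cR=\cV-\cV_0$.

\begin{lemma}\label{lem:bump}
There exists $t_1>t_0$ such that the following holds whenever $|F|\ls1$ on $[0,t_0]$. For $t_1\ls\tau<1/b$ and $i\gr0$ we have $|(\cR F)^{(i)}(\tau)|\ls C_i/\tau$. For $1/(2b)\ls\tau<1/b$ we have
$$\cR F(\tau)=-4c_2\lambda b\int_0^\infty U(z)\big[(2n+1)z\psi''(z)-\psi'(z)\big]dz+O(b^2).$$
\end{lemma}

\begin{proof}
For $\tau>t_0$ the integrands of $I(\tau,c)$ for $K_{b,\lambda}$ and for $\cE_b$ differ only on the support of $\psi$. Put $\nu=1/\tau$, $\mu=b\tau\in[0,1]$ and $\eta=pc$. Then $\Lambda=1+\nu$ and $-(p\tau)^{-1}\partial_c=-\nu\partial_\eta$. Up to terms in $c^2$,
\begin{gather*}
x^2=\nu(1-\mu)z^2+2\eta z,\qquad E=1-\nu z^2-2\eta z+2\lambda\mu\nu\psi,\\
\frac\tau4(E'^2-2EE'')=\nu(z-\lambda\mu\psi')^2+2\eta(z-\lambda\mu\psi')+E(1-\lambda\mu\psi'').
\end{gather*}
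So, for $t_1$ large, $\Theta=\partial_\eta(\Xi E^{a-1})|_{\eta=0}$ is a smooth function of $(z,\lambda,\mu,\nu)$ on the compact set where $z^2\ls t_0$ and $0\ls\nu\ls1/t_1$. It is odd in $z$, and
$$\cR F(\tau)=-2\nu\int_0^{\sqrt{t_0}}U(z)\big[\Theta(z,\lambda,\mu,\nu)-\Theta(z,0,\mu,\nu)\big]dz.$$
This proves the first assertion. For $\nu=0$ we have, to first order in $\eta$,
$$\Xi E^{a-1}=\big(c_2-2(c_1+2c_2)\eta z\big)(1+4\eta z)\big(1-\lambda\mu\psi''+2\eta\lambda\mu(z\psi''-\psi')\big).$$
Since $c_1=2nc_2$, it follows that $\Theta(z,\lambda,\mu,0)=-2c_1z+2c_2\lambda\mu[(2n+1)z\psi''-\psi']$. The second assertion follows, because $\mu\nu=b$ and $\nu\ls2b$.
\end{proof}

\section{Decay of solutions}

Set $T=1/(2b)$. In this section we estimate solutions on $[0,T]$, uniformly in $b$. We first invert the convolution with $k$. Let $\ell=\lceil a\rceil$.

\begin{lemma}\label{lem:wiener}
Let $|\gamma|\ls3/4$, let $\varphi\in C^1[0,t_*]$ with $\varphi(0)=0$, and let $h=k*\varphi$. If $|h^{(i)}(t)|\ls(1+t)^\gamma$ on $[0,t_*]$ for $0\ls i\ls\ell$, then $|\varphi(t)|\ls C(1+t)^\gamma$ on $[0,t_*]$, where $C$ depends only on $n$.
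\end{lemma}

\begin{proof}
We claim that $\widehat k$ has no zeros in ${\rm Re}\,\sigma\gr0$. Since $(r(1+r)k)'=ak$, we have $\widehat k(0)=1/a$, and $\phi(\sigma)=e^{-\sigma/2}\widehat k(\sigma)$ satisfies $\phi''=(\frac14+\frac a\sigma)\phi$. Suppose that $\phi(\sigma_0)=0$, where $\sigma_0\neq0$ and ${\rm Re}\,\sigma_0\gr0$. Multiplying by $\overline\phi$ and integrating along the ray $\sigma_0+[0,\infty)$, we get
$$\int\Big(|\phi'|^2+\Big(\frac14+\frac a\sigma\Big)|\phi|^2\Big)=0.$$
This is impossible, as the real part is positive.

Consider the convolution algebra $\R\delta_0\oplus L^1([0,\infty),(1+r)^{3/4}dr)$. By the weighted Paley--Wiener theorem of Gelfand (see \cite[Section~4.4]{GLS}), an element is invertible if its coefficient of $\delta_0$ is non-zero and its Laplace transform has no zeros in ${\rm Re}\,\sigma\gr0$. The function $k*k$ is $r^{d-1}$ times a smooth positive function on $[0,\infty)$, and it is $O(r^{-2})$ at infinity together with all its derivatives. So the distribution $(1+\partial)^d(k*k)$ belongs to the algebra and is invertible. The distribution $(1+\partial)^{d-\ell}k$ also belongs to the algebra. Hence there is an element $\varrho$ of the algebra such that $\varphi=\varrho*(1+\partial)^\ell h$. It remains to use $(1+t-r)^\gamma\ls(1+t)^\gamma(1+r)^{3/4}$ for $0\ls r\ls t$.
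\end{proof}

We use the weights $e_\gamma(t)=t^{-1/2}(1+t)^{1/2-\gamma}$. Splitting the integral at $\tau/2$, one sees that
\begin{equation}\label{eq:weights}
(e_1*e_\gamma)(\tau)\ls C\tau^{-\gamma}\log(2\tau)\qquad(0\ls\gamma\ls1,\ \tau\gr1).
\end{equation}

\begin{proposition}\label{prop:decay}
Let $F$ be a solution with $|JF|\ls1$. Then $|g|\ls Ce_{7/4}$ and $|A|\ls C$ on $(0,T]$. If in addition $A(T)=0$, then $|g|\ls Ce_{8/3}$ and $|A(t)|\ls C(1+t)^{-5/3}$ on $(0,T]$. The same holds for $b=0$ and $T=\infty$.
\end{proposition}

\begin{proof}
Let $h=k*(t^2g)$. On $[0,t_1]$ the functions $h^{(i)}$, $i\ls\ell$, are uniformly bounded. This follows from Lemma~\ref{lem:local}, since $h^{(i)}=k^{(i-1)}*(t^2g)'$ for $1\ls i\ls\ell$. On $[t_1,T]$ we use the equation, in the form
\begin{equation}\label{eq:h}
h=\beta^{-1}k_1*(tv_1)-\beta^{-2}\big(k_2*v_2+\cR F\big),\qquad\tfrac12\ls\beta\ls1.
\end{equation}
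The two convolutions can be differentiated $\ell$ times by differentiating their kernels. The functions $k_1$ and $1-k_2$, and their derivatives of order at most $\ell$, are bounded in absolute value by $Ce_1$.

Let $b>0$ and let $S=\sup_{(0,T]}|g|/e_{7/4}$, which is finite. Then $|A|\ls CS$ and $|B|\ls CSb$. Hence $|tv_1|+|v_2|\ls CSe_0$ and $\int_0^T|v_2|\ls CS$. From \eqref{eq:h}, \eqref{eq:weights} and Lemma~\ref{lem:bump} we get $|h^{(i)}(\tau)|\ls C(1+S)(1+\tau)^{1/8}$ for $i\ls\ell$. Lemma~\ref{lem:wiener} now gives $|g(t)|\ls C(1+S)t^{-15/8}$ for $t\gr1$. So there is $t_2$, independent of $b$, such that $|g|/e_{7/4}\ls(1+S)/2$ on $[t_2,T]$. On $(0,t_2]$ this ratio is uniformly bounded by Lemma~\ref{lem:local}. Therefore $S\ls C$. The case $b=0$ follows by passing to the limit.

Now let $b\gr0$ and $A(T)=0$. Integrating $A'$ from $T$ we get $|A|\ls C(1+t)^{-3/4}$, and so $|B|\ls Cb(1+t)^{-3/4}\ls Ce_{7/4}$. It follows that $|tv_1|+|v_2|\ls Ce_{3/4}$ and, by \eqref{eq:v2}, that $|\int_0^\tau v_2|\ls C(1+\tau)^{-3/4}$. Writing $k_2*v_2=\int_0^\tau v_2-(1-k_2)*v_2$, we obtain from \eqref{eq:h} that $|h^{(i)}(\tau)|\ls C(1+\tau)^{-2/3}$ for $i\ls\ell$. Lemma~\ref{lem:wiener} gives the bound for $g$, and one more integration gives the bound for $A$.
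\end{proof}

For $b=0$ the body is an infinite cylinder, and the equation involves neither $\lambda$ nor $\psi$.

\begin{lemma}\label{lem:cylinder}
For $b=0$ the space of solutions has a basis $F_1^*,F_2^*$ such that
$$A_1^*(\infty)=1,\qquad A_2^*(\infty)=0,\qquad\int_0^\infty A_2^*=1.$$
\end{lemma}

\begin{proof}
The space is two-dimensional. So it is enough to show that a solution with $A(\infty)=0$ and $\int_0^\infty A=0$ vanishes. By Proposition~\ref{prop:decay} the function $(1+t)g$ is integrable, and our assumptions say that $\widehat g(0)=\widehat g\,'(0)=0$. The Laplace transform of \eqref{eq:conv} is
$$\widehat k\,\widehat g\,''+c_1\widehat k_1\,\widehat g\,'+c_2\widehat k_2\,\widehat g=0.$$
For $0<\sigma\ls1$ we have $\widehat k(\sigma)\gr\widehat k(1)>0$, $\widehat k_1(\sigma)\ls C\sigma^{-1/2}$ and $\widehat k_2(\sigma)\ls1/\sigma$. Put $S(\sigma)=\max_{[0,\sigma]}|\widehat g\,'|$. Then $|\widehat g(\sigma)|\ls\sigma S(\sigma)$, so $|\widehat g\,''(\sigma)|\ls C\sigma^{-1/2}S(\sigma)$, and hence $S(\sigma)\ls C\sqrt\sigma\,S(\sigma)$. Thus $\widehat g$ vanishes near $0$, and $g=0$.
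\end{proof}

For $b>0$ let $F_1$ and $F_3$ be the solutions with $JF_1=JF_1^*$ and $JF_3=JF_2^*$. By Lemma~\ref{lem:local}, Proposition~\ref{prop:decay} and dominated convergence, $A_1(T)\to1$ and $A_3(T)\to0$ as $b\to0$. We set $F_2=F_3-(A_3(T)/A_1(T))F_1$. Then $F_1,F_2$ is a basis of solutions such that, for each $\lambda$,
\begin{equation}\label{eq:basis}
A_1(T)\to1,\qquad A_2(T)=0,\qquad A_i\to A_i^*\ \hbox{ locally uniformly},
\end{equation}
and $\det(JF_1,JF_2)$ does not depend on $b$ or $\lambda$. We denote the basis corresponding to $\lambda=0$ by $\tilde F_1,\tilde F_2$.

\section{A change of sign and a negative answer to the problem}

Let $\tilde F$ be a solution for $\lambda=0$. We put $\omega(s)=\tilde A(s)/(1-bs)^2$ and, for a function $h$ of $\tau$,
$$\langle\tilde F,h\rangle=\int_0^T\omega(s)\,h(1/b-s)\,ds.$$
The next lemma reflects the fact that the operator of an ellipsoid is symmetric. It spares us any analysis near the poles.

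\begin{lemma}\label{lem:symmetry}
Let $f\in X_4$ be smooth and assume that $F=0$ on $[0,T]$. Then $\langle\tilde F,\cV F\rangle=0$.
\end{lemma}

\begin{proof}
Since $U$ vanishes on the support of $\psi$, we have $\cV F=\cV_0F$. Put $\tau=1/b-s$ and $r=1/b-s-t$ in \eqref{eq:V0}. Then $1-\theta=br/((1-bs)(1-bt))$ is symmetric in $s$ and $t$, and
$$b^2\langle\tilde F,\cV F\rangle=\iint k(r)\,\tilde A(s)\Big[A'(t)Y(\theta)-\frac{bA(t)}{1-bt}(1-\theta)Y'(\theta)\Big]ds\,dt,$$
the integral being taken over $s>0$, $t>T$, $r>0$. It converges absolutely because $A(1/b)=0$. Since $\cV_0\tilde F(1/b-t)=0$, we also have
$$0=\iint k(r)\,A(t)\Big[\tilde A'(s)Y(\theta)-\frac{b\tilde A(s)}{1-bs}(1-\theta)Y'(\theta)\Big]ds\,dt.$$
Now $(\partial_t-\partial_s)\theta=-b(1-\theta)\big(\frac1{1-bt}-\frac1{1-bs}\big)$. Hence the difference of the two integrands is
$$k(r)\,(\partial_t-\partial_s)\big[A(t)\tilde A(s)Y(\theta)\big].$$
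Its integral over each segment on which $r$ is constant vanishes, because $\tilde A(0)=A(T)=0$.
\end{proof}

Thus $\Omega(F,\tilde F):=\langle\tilde F,\cV F\rangle$, for smooth $f\in X_4$, depends only on the restriction of $F$ to $[0,T]$. Every smooth function on $[0,T]$ is such a restriction, so we may define
$$\Omega_{il}=\Omega(F_i|_{[0,T]},\tilde F_l),\qquad \Omega_{b,\lambda}=(\Omega_{il})_{i,l=1}^2.$$

\begin{proposition}\label{prop:parity}
If $\det\Omega_{b,0}\det\Omega_{b,1}<0$, then the path $\lambda\mapsto\cL_{K_{b,\lambda}}:X_4\to Z_4$ has invertible ends and parity $-1$.
\end{proposition}

\begin{proof}
The functions $\tilde A_1,\tilde A_2$ are linearly independent on $(0,T)$. So there are smooth functions $h_1,h_2$ with compact support in $(T,1/b)$ such that $\langle\tilde F_l,h_i\rangle=\delta_{il}$. Let $\bar h_1,\bar h_2$ be the smooth elements of $Z_4$ that correspond to them in the way $\cL_{K_{b,\lambda}}f$ corresponds to $\cV F$. They do not depend on $\lambda$, and neither does the bounded map $f\mapsto JF$. Define
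$$\mathcal A_\lambda(f,\alpha)=\big(\cL_{K_{b,\lambda}}f-\alpha_1\bar h_1-\alpha_2\bar h_2,\ JF\big).$$
This operator has index $0$. If the first component vanishes, then $f$ is smooth by Lemma~\ref{lem:fredholm}, $F$ is a solution on $[0,T]$, and $\alpha_l=\Omega(F,\tilde F_l)$. If also $JF=0$, then $F=0$ on $[0,T]$ by Lemma~\ref{lem:local}, and so $\alpha=0$. But then $F$ is a solution on $[0,1/b)$, and $f=0$. Hence $\mathcal A_\lambda$ is invertible.

The same argument shows that the lower right block $\Delta_\lambda$ of the inverse maps $JF_i$ to $(\Omega_{i1},\Omega_{i2})$. Therefore $\det\Omega_{b,\lambda}=\det\Delta_\lambda\cdot\det(JF_1,JF_2)$, and Lemma~\ref{lem:grushin} applies.
\end{proof}

Let $U^*(z)=\frac12A_2^*(z^2)$, $z\gr0$, be the decaying deformation of the cylinder, and set
$$V(z)=\int_z^\infty U^*,\qquad\zeta(z)=(2n+1)zU^*(z)-V(z).$$
These functions depend only on $n$. By Proposition~\ref{prop:decay}, $|V(z)|+|\zeta(z)|\ls C(1+z)^{-7/3}$.

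\begin{proposition}\label{prop:det}
For every $\lambda\in[0,1]$,
$$\lim_{b\to0}\,b\det\Omega_{b,\lambda}=-\frac{2c_2}{a}\Big(n-2\lambda\int_0^\infty\zeta(z)\psi''(z)\,dz\Big).$$
\end{proposition}

\begin{proof}
Let $F$ be one of $F_1,F_2$. To compute $\Omega$ we may replace $A$ by $\chi A$, where $\chi$ is smooth and decreasing, equal to $1$ on $[0,T]$ and to $0$ beyond $T+\epsilon$. As $\epsilon\to0$, the term $\chi'A$ tends to the point mass $-A(T)\delta_T$. We use \eqref{eq:conv} with $\beta=bs$ and $r=1/b-s-t$. In the limit we get $\Omega=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&=\int_0^T\!\!\int_0^T\omega(s)\big[b^2s^2t^2k(r)g(t)-bst\,k_1(r)v_1(t)+k_2(r)v_2(t)\big]dt\,ds,\\
\Sigma_2&=\int_0^T\omega(s)\,\cR F(1/b-s)\,ds,\\
\Sigma_3&=-A(T)\int_0^T\omega(s)\big[s^2k(T-s)-2c_1s\,k_1(T-s)+4c_2k_2(T-s)\big]ds.
\end{align*}

We start with $\Sigma_1$. Outside the square $[T/2,T]^2$ we have $r\gr T/2$, and so
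$$b^2s^2t^2k(r)+bst\,k_1(r)+|k_2(r)-k_2(1/b)|\ls Cb^2(1+s)(1+t).$$
The integral of the left-hand side over that square is at most $Cb^{-2}\log(1/b)$. Therefore, if $|g|+|B|\ls Ce_\gamma$ and $|\omega|\ls Ce_{\gamma'}$, where $0\ls\gamma,\gamma'<2$, then
\begin{equation}\label{eq:sigma1}
\Sigma_1=k_2(1/b)\int_0^T\omega\int_0^Tv_2+O\big(b^{\gamma+\gamma'-2}\log(1/b)\big).
\end{equation}
Note that $k_2(1/b)\to1$. Proposition~\ref{prop:decay}, \eqref{eq:v2}, \eqref{eq:basis} and dominated convergence give
$$\begin{array}{lll}
F_1:&\gamma=1,&\int_0^Tv_2=O(1),\\[3pt]
F_2:&\gamma=7/4,&\int_0^Tv_2=c_1b+o(b),
\end{array}\qquad\qquad
\begin{array}{lll}
\tilde F_1:&\gamma'=0,&\int_0^T|\omega|=O(1/b),\\[3pt]
\tilde F_2:&\gamma'=5/3,&\int_0^T\omega=1+o(1).
\end{array}$$
By \eqref{eq:sigma1}, the contributions of $\Sigma_1$ to $\Omega_{11}$, $\Omega_{12}$, $\Omega_{21}$, $\Omega_{22}$ are, respectively,
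$$O\big(b^{-1}\log(1/b)\big),\qquad O(1),\qquad O\big(b^{-1/4}\log(1/b)\big),\qquad c_1b+o(b).$$

By Lemma~\ref{lem:bump}, $\Sigma_2=O(1)$ in all four cases. Since $\int_0^\infty U^*\psi'=\int_0^\infty V\psi''$, its contribution to $\Omega_{22}$ is $-4c_2\lambda b\int_0^\infty\zeta\psi''+o(b)$.

Finally, $\Sigma_3=0$ for $F=F_2$. For the pair $(F_1,\tilde F_2)$, the bound $|\omega(s)|\ls C(1+s)^{-5/3}$ gives $\Sigma_3=O(T^{1/3})$. For the pair $(F_1,\tilde F_1)$, the terms with $k_1$ and $k_2$ are $O(T\log T)$. In this case $\omega$ is bounded and $\omega(T-r)\to4$ for each fixed $r$, so
$$T^{-2}\int_0^T\omega(s)s^2k(T-s)\,ds\longrightarrow4\int_0^\infty k=\frac4a.$$
Collecting the terms, and using $4T^2=b^{-2}$ and $c_1=2nc_2$, we obtain
$$\Omega_{11}=-\frac{1+o(1)}{ab^2},\qquad|\Omega_{12}|+|\Omega_{21}|=O(b^{-1/3}),\qquad
\Omega_{22}=2c_2b\Big(n-2\lambda\int_0^\infty\zeta\psi''+o(1)\Big),$$
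and the proposition follows.
\end{proof}

It remains to choose the bump.

\begin{lemma}\label{lem:psi}
There is a smooth even function $\psi$ with compact support in $\R\setminus\{0\}$ such that $\psi''<1$ and $\int_0^\infty\zeta\psi''>n/2$.
\end{lemma}

\begin{proof}
With $\kappa=1/(2n+1)$ we have $\zeta=-(2n+1)z^{1-\kappa}(z^\kappa V)'$. The function $z^\kappa V$ tends to $0$ at $0$ and at $\infty$, and it is not identically zero. So its derivative takes both signs, and $\zeta(z_1)<0$ for some $z_1>0$. For $z_2>z_1$ let
$$\psi_0(z)=-\tfrac14\max\{(z-z_1)(z_2-z),0\}.$$
Then $\psi_0''=\frac12\mathbf 1_{[z_1,z_2]}-\frac14(z_2-z_1)(\delta_{z_1}+\delta_{z_2})\ls\frac12$ in the sense of measures, and
$$\int_0^\infty\zeta\psi_0''=\frac12\int_{z_1}^{z_2}\zeta-\frac{z_2-z_1}4\big(\zeta(z_1)+\zeta(z_2)\big).$$
This tends to $+\infty$ as $z_2\to\infty$. We fix a large $z_2$, mollify $\psi_0$, and extend the result to an even function.
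\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Take $\psi$ from Lemma~\ref{lem:psi}. By Proposition~\ref{prop:det}, for all small $b$ we have $\det\Omega_{b,0}<0<\det\Omega_{b,1}$. Fix such a $b$. Propositions~\ref{prop:parity} and~\ref{prop:bif} give a $C^\infty_+$ body $K\neq-K$ with $\cQ(\rho_K)=0$, as close as we wish to one of the bodies $K_{b,\lambda}$. By \eqref{eq:close}, if $b$ is small enough then $\cE\subseteq K\subseteq(1+\varepsilon)\cE$ for a multiple $\cE$ of $\cE_b$.

Fix $\xi\in S^{n-1}$ and write $K_t=K\cap(\xi^\perp+t\xi)$. Since $K$ is strictly convex, for non-empty sections with $t\neq t'$ the compact set $\frac12(K_t+K_{t'})$ lies in the relative interior of $K_{(t+t')/2}$. Mean width is linear under Minkowski addition, so $t\mapsto w(K_t)$ is strictly concave. Its derivative at $0$ vanishes, and hence $0$ is its only point of maximum.

If $K$ were symmetric about a point $x_0$, this function would be symmetric about $t=\langle x_0,\xi\rangle$. Then $\langle x_0,\xi\rangle=0$ for every $\xi$, so $x_0=0$, which contradicts $K\neq-K$.
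\end{proof}

\footnotesize
\noindent{\bf Keywords:} Convex body, central symmetry, maximal sections, perimeter, mean width, ellipsoid, bifurcation.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A20; Secondary 52A39, 44A12, 47J15.

\end{document}
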